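# The quasisymmetric classification of multicritical circle maps, with optimal smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estevez and de Faria proved that a conjugacy between two $C^3$ multicritical circle maps is quasisymmetric if it matches their critical points. We give an explicit arithmetic condition that is necessary and sufficient for an arbitrary conjugacy to be quasisymmetric. The maps may have different numbers of critical points and need only be $C^2$. This smoothness is optimal: for every rotation number of unbounded type, quasisymmetric rigidity fails in the class $C^{1,1}$. We also characterize the bi-Hölder conjugacies and answer two questions of de Faria and Guarino.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$. An orientation-preserving homeomorphism $h$ of $\mathbb T$ is *quasisymmetric* if, for its lift, the ratio
$$\frac{h(x+s)-h(x)}{h(x)-h(x-s)}\qquad (x\in\mathbb R,\ s>0) \tag{1.1}$$
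is bounded away from $0$ and $\infty$.

**Definition.** Let $C^r$ stand for $C^2$ or $C^{1,1}$ (Lipschitz derivative). A *$C^r$ multicritical circle map* is an orientation-preserving $C^1$ homeomorphism $f$ of $\mathbb T$ with a finite nonempty critical set, which is locally $C^r$ off that set. Near each critical point $c$ we require $f=\psi_2\circ P\circ\psi_1$, where:

- $\psi_1,\psi_2$ are increasing $C^r$ diffeomorphisms and $\psi_1(c)=0$;
- $P$ is $C^1$, and off $0$ it is $C^3$ with Schwarzian derivative $SP\le 0$;
- $DP(x)/|x|^{d_c-1}$ lies between two positive constants, for some real $d_c>1$.

We call $f$ *standard* if one can take $P(x)=x|x|^{d_c-1}$ at every critical point.

The usual non-flat critical points are standard. Allowing a general $P$ makes the $C^2$ class contain all the maps of [EdF].

Throughout, the rotation number $\alpha=[0;a_1,a_2,\dots]$ is irrational, with convergents $p_n/q_n$, so that $q_{n+1}=a_{n+1}q_n+q_{n-1}$. It has *bounded type* if $\sup a_n<\infty$. Each map $f$ as above is conjugate to the rotation by $\alpha$ (Yoccoz [Y]; see Lemma 4 for our class).

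### Previous results

- Herman and Świątek [H, S1, S2] proved the real a priori bounds. They showed that a critical circle map is quasisymmetrically conjugate to the rotation exactly when $\alpha$ has bounded type. In that case all conjugacies between such maps are quasisymmetric.
- For arbitrary $\alpha$, a conjugacy between $C^3$ maps that is a bijection between the critical sets is quasisymmetric. This is due to Yoccoz for one critical point (see [dFdM]) and to Estevez and de Faria [EdF] in general. Estevez, de Faria and Guarino [EdFG] added that its distortion is universally bounded at small scales.
- De Faria and Guarino [dFG] showed that other conjugacies can fail to be quasisymmetric. For *almost every* $\alpha$, the quasisymmetric conjugacies between two $C^3$ unicritical maps form a meagre null set. After their Theorem A they ask whether this holds for every $\alpha$ of unbounded type, and whether the set is countable.

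In [EdF] the $C^3$ hypothesis is described as unavoidable with current techniques, because Yoccoz's lemma on almost parabolic maps requires negative Schwarzian derivative. Clark and van Strien [CvS] proved quasisymmetric rigidity for $C^3$ interval maps, and in that setting they expect long saddle-node cascades to give $C^2$ counterexamples.

### New results

Let $h$ be a homeomorphism with $h\circ f=g\circ h$. Choose an orientation-preserving homeomorphism $\pi_g$ with $\pi_g\circ g=\pi_g+\alpha$, and put $\pi_f=\pi_g\circ h$. Define
$$\Gamma_f=\pi_f(\operatorname{Crit}f),\qquad \Gamma_g=\pi_g(\operatorname{Crit}g),\qquad \Delta_n=a_{n+1}\,d_H(q_n\Gamma_f,\;q_n\Gamma_g).$$
Here $q\Gamma=\{q\gamma:\gamma\in\Gamma\}\subset\mathbb T$, and $d_H$ is the Hausdorff distance in $\mathbb T$. The numbers $\Delta_n$ do not depend on the choice of $\pi_g$.

**Theorem A.** *Let $h$ be any conjugacy between $C^2$ multicritical circle maps $f,g$ with irrational rotation number. The numbers of critical points and their exponents are arbitrary.*

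*(a) The map $h$ is quasisymmetric if and only if $\sup_n\Delta_n<\infty$.*

*(b) In that case, if $f$ and $g$ are standard, the ratio (1.1) and its reciprocal are bounded for all sufficiently small $s$ by a constant depending only on the two lists of critical exponents and on $\limsup\Delta_n$.*

*(c) The maps $h$ and $h^{-1}$ are both Hölder if and only if $\sum_{k\le n}\log(1+\Delta_k)=O(n)$.*

The theorem of [EdF] is the case of (a) in which $\Gamma_f=\Gamma_g$ and both maps are $C^3$. To my knowledge, the $C^2$ statement for unbounded type is new even for one critical point.

**Theorem B.** *For every $\alpha$ of unbounded type there is a $C^{1,1}$ critical circle map $f$ with rotation number $\alpha$ such that no conjugacy from $f$ to any $C^2$ multicritical circle map is quasisymmetric. The map $f$ has a single critical point, which is cubic, and $f$ is real-analytic near it.*

To describe the set of quasisymmetric conjugacies, write $\|x\|=\operatorname{dist}(x,\mathbb Z)$ and consider the group
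$$G_\alpha=\{\beta\in\mathbb T:\ \sup_n a_{n+1}\|q_n\beta\|<\infty\}.$$
Fix conjugacies $\pi_f,\pi_g$ of $f,g$ to the rotation. The conjugacies from $f$ to $g$ are the maps $h_\beta(x)=\pi_g^{-1}(\pi_f(x)+\beta)$, for $\beta\in\mathbb T$.

**Corollary C.** *Let $f,g$ be as in Theorem A and let $S=\{\beta: h_\beta\text{ is quasisymmetric}\}$.*

*(i) For every $\alpha$ of unbounded type, $S$ is meagre and has Lebesgue measure zero.*

*(ii) For every irrational $\alpha$, the group $G_\alpha$ is uncountable and $S+G_\alpha=S$.*

*(iii) If $f,g$ are unicritical and $\pi_f,\pi_g$ send the critical points to $0$, then $S=G_\alpha$.*

Thus the first question of [dFG] has a positive answer and the second a negative one.

### Method and conventions

Theorem A follows from a formula for the ratio of successive closest-return distances at *every* point of the circle (Proposition 7). This formula extends Yoccoz's lemma [dFdM, Appendix B]. Its proof replaces the Schwarzian derivative by a cocycle involving only first derivatives.

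Section 3 is a version of the Herman–Świątek argument, as presented in [dFdM, EdF]. We include it because we need low smoothness and uniform constants.

We work with lifts to $\mathbb R$, and $F$ denotes the lift of $f$ with translation number $\alpha$. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants never depend on the level $n$ or on the points considered. Standard facts about rotation numbers and quasisymmetric maps can be found in [dMvS] and [A].

## 2. Distortion

Let $\phi$ be an increasing $C^1$ map on a compact interval $T$, with $D\phi>0$ in the interior. For $z\in\operatorname{int}T$ and $y\in T\setminus\{z\}$ put
$$Q_\phi(z,y)=\frac1{y-z}-\frac{D\phi(z)}{\phi(y)-\phi(z)}.$$
Direct substitution gives
$$Q_{\psi\circ\phi}(z,y)=Q_\phi(z,y)+D\phi(z)\,Q_\psi(\phi z,\phi y). \tag{2.1}$$
We measure the failure of $Q_\phi(z,\cdot)$ to be nonincreasing by
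$$e(\phi,T)=\sup\{Q_\phi(z,y')-Q_\phi(z,y):\ z\in\operatorname{int}T,\ \ y\le y'\text{ in }T\setminus\{z\}\}\ \ge 0.$$

For $T=[x_-,x_+]$ let
$$\rho_T(z)=\frac1{z-x_-}+\frac1{x_+-z}\ \ge\ \frac4{|T|}.$$
Taking $y=x_-$ and $y'=x_+$ in the definition of $e$ gives
$$D\phi(z)\,\rho_{\phi T}(\phi z)\ \ge\ \rho_T(z)-e(\phi,T)\ \ge\ \Big(1-\tfrac14e(\phi,T)|T|\Big)\rho_T(z). \tag{2.2}$$

In this section and the next, $f$ is a $C^{1,1}$ multicritical circle map.

**Lemma 1.** *There are $\eta>0$ and a bounded nondecreasing function $\omega$ on $(0,\eta]$ such that $e(F,T)\le\omega(|T|)$ whenever $|T|\le\eta$ and $\operatorname{int}T$ contains no critical point. If $f$ is a $C^2$ multicritical circle map, one can take $\omega(0+)=0$.*

*Proof.* For a $C^{1,1}$ diffeomorphism $\psi$, Taylor's formula gives
$$Q_\psi(z,y)=\frac{\int_0^1(1-s)\,D^2\psi(z+s(y-z))\,ds}{\int_0^1D\psi(z+s(y-z))\,ds}.$$
This is locally bounded. If $\psi$ is $C^2$, it extends continuously to the diagonal, so $e(\psi,T)\to0$ locally uniformly as $|T|\to0$.

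Suppose $SP\le0$ on $\operatorname{int}T$. Then $DP^{-1/2}$ is convex there. Bounding it by its affine interpolant between $z$ and $y$, and integrating the resulting lower bound for $DP$, gives
$$|P(y)-P(z)|\ge|y-z|\sqrt{DP(y)DP(z)}.$$
This says exactly that $\partial_yQ_P(z,y)\le0$. Since $Q_P(z,\cdot)$ extends continuously across $z$, we get $e(P,T)=0$.

By (2.1), $e(\psi\circ\phi,T)\le e(\phi,T)+(\sup_TD\phi)\,e(\psi,\phi T)$. The lemma follows from the local form of $f$ and compactness. ∎

For a strictly monotone quadruple $\mathbf x=(x_1,x_2,x_3,x_4)$ put
$$b(\mathbf x)=\frac{|x_2-x_1|}{|x_3-x_1|}\cdot\frac{|x_4-x_3|}{|x_4-x_2|}.$$

**Lemma 2 (cross-ratio inequality).** *There is a periodic measure $\nu$ on $\mathbb R$, of finite mass $\|\nu\|$ per period, such that $b(F\mathbf x)\le \exp(\nu(T))\,b(\mathbf x)$, where $T$ is the convex hull of $\mathbf x$.*

*Proof.* The power law for $DF$ implies
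$$\sup_J DF\le C\,|FJ|/|J|\quad\text{for every interval }J. \tag{2.3}$$
So $F$ increases each factor of $b$ by at most the factor $C$, and $b(F\mathbf x)\le C^2b(\mathbf x)$ always holds.

Suppose $|T|\le\eta$ and $T$ contains no critical point. The integral of $\rho_T$ over the middle interval of $\mathbf x$ equals $-\log b(\mathbf x)$. Integrating the first inequality of (2.2) therefore gives
$$b(F\mathbf x)\le \exp\big(\omega(|T|)\,|T|\big)\,b(\mathbf x).$$
Take for $\nu$ a large multiple of the sum of Lebesgue measure and counting measure on the critical points. ∎

**Lemma 3.** *Suppose $F^q$ has no critical point in $\operatorname{int}T$. Put $T_j=F^jT$ and assume*
$$\sigma:=\sum_{j<q}e(F,T_j)|T_j|\le2.$$
*Let $z\in\operatorname{int}T$ and $R=\rho_{T_q}(F^qz)$. Then:*

*(a) $DF^{q-j}(F^jz)\ge 2/(R|T_j|)$ for $0\le j\le q$.*

*(b) If $DF^q(z)=1$, then $Q_{F^q}(z,y')\le Q_{F^q}(z,y)+\sigma R/2$ for all $y\le y'$ in $T\setminus\{z\}$.*

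*Proof.* Iterating (2.2) gives
$$DF^{q-j}(F^jz)\,R\ge(1-\sigma/4)\,\rho_{T_j}(F^jz)\ge2/|T_j|,$$
which is (a). If $DF^q(z)=1$, then (a) gives $DF^j(z)\le R|T_j|/2$. By (2.1),
$$Q_{F^q}(z,y')-Q_{F^q}(z,y)\le\sum_{j<q}DF^j(z)\,e(F,T_j)\le\sigma R/2.\qquad∎$$

## 3. Real bounds

The power law gives a constant $C_1$ such that, at each critical point $c$,
$$\frac{F(c+s)-F(c)}{F(c+s')-F(c)}\le C_1\Big(\frac s{s'}\Big)^{d_c}\qquad(0<s\le s'\le1). \tag{3.1}$$
Call a constant *structural* if it depends only on the exponents $d_c$ and on upper bounds for $\|\nu\|$ and $C_1$. In particular it does not depend on $\alpha$. All constants in this section are structural.

Put
$$\delta_n=q_n\alpha-p_n,\qquad\theta_n=|\delta_n|,\qquad F_n=F^{q_n}-p_n,$$
$$\Omega_n=\{j\alpha+k:\ 0\le j<q_n,\ k\in\mathbb Z\}.$$
We use the following classical facts. The signs of the $\delta_n$ alternate, and
$$\theta_{n-1}=a_{n+1}\theta_n+\theta_{n+1},\qquad \tfrac12<q_{n+1}\theta_n<1,\qquad \theta_n>2\theta_{n+2},\qquad q_{n+2}\ge2q_n.$$
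For $n\ge1$, consecutive points of $\Omega_n$ are at distance $\theta_{n-1}$ or $\theta_{n-1}+\theta_n$.

Let $\pi:\mathbb R\to\mathbb R$ be Poincaré's semiconjugacy. It is continuous and nondecreasing, with $\pi(x+1)=\pi(x)+1$ and $\pi\circ F=\pi+\alpha$.

Let $T$ be an interval with $|\pi T|\le3\theta_{n-1}$. By the spacing of $\Omega_n$, each point lies in at most four of the intervals $F^jT+k$, with $0\le j<q_n$ and $k\in\mathbb Z$. Together with Lemma 2 this gives, for quadruples $\mathbf x$ in $T$,
$$\sum_{j<q_n}|F^jT|\le4,\qquad b(F^j\mathbf x)\le \exp(4\|\nu\|)\,b(\mathbf x)\quad(0\le j\le q_n). \tag{3.2}$$

**Lemma 4.** *The function $u_n(x)=|F_nx-x|$ satisfies $u_n(F_nx)\asymp u_n(x)$. Moreover, $\pi$ is a homeomorphism.*

*Proof.* Let
$$B(x)=b(F_n^{-1}x,\,x,\,F_nx,\,F_n^2x)=\prod_{\pm}\frac{u_n(F_n^{\pm1}x)}{u_n(F_n^{\pm1}x)+u_n(x)}.$$
Since $B(x)\le u_n(F_n^{\pm1}x)/u_n(x)$, it suffices to prove $B\gtrsim1$. By (3.2) at level $n+1$,
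$$B(F^jx+k)\lesssim B(x)\qquad(0\le j\le q_{n+1},\ k\in\mathbb Z).$$

Let $z$ minimize $u_n$. Then $B(z)\ge1/4$, so $B(F_n^{-i}z)\gtrsim1$ for $i=1,2,3$. Hence the interval $W$ between $F_n^{-3}z$ and $z$ has length $\lesssim u_n(z)$.

The gaps of $\Omega_{n+1}$ are shorter than $2\theta_n$. So for any $x$ there is $w=F^jx+k$, with $0\le j<q_{n+1}$, such that $\pi(w)$ lies strictly between $\pi(z)-3\delta_n$ and $\pi(z)-\delta_n$. Both $w$ and $F_nw$ lie in $W$, so $u_n(w)\lesssim\min u_n$. Thus $B(x)\gtrsim B(w)\gtrsim1$.

Suppose a fibre of $\pi$ were an interval $[x,y]$ with $x<y$. Along the indices with $\delta_n>0$ we would have $F_nx>y$ and $F_n^{-1}x\to x$. This contradicts the first assertion. ∎

Let $H=\pi^{-1}$, let $\Gamma\subset\mathbb R$ be the periodic set $\pi(\operatorname{Crit}F)$, and define
$$D_n(t)=H(t+\theta_n)-H(t),\qquad r_n(t)=\frac{D_n(t)}{D_{n-1}(t)}\le1,\qquad Z_n=\Gamma-\Omega_n.$$
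The critical set of $F_n$ is $H(Z_n)$.

**Lemma 5.**

*(a) We have $D_n(t)\asymp u_n(Ht)$. If $|s-t|\le\theta_n$, then $D_n(s)\asymp D_n(t)$ and $r_n(s)\asymp r_n(t)$.*

*(b) There is a structural $\lambda<1$ with $D_{n+k}(t)\lesssim\lambda^kD_n(t)$ for $k\ge0$. In particular $D_n\lesssim\lambda^n$.*

*(c) If $J$ is an interval with $|J|\ge\theta_n$, then $|HJ|\asymp\theta_n^{-1}\int_JD_n$.*

*Proof.* Depending on the sign of $\delta_n$, $D_n(t)$ equals $u_n(Ht)$ or $u_n(F_n^{-1}Ht)$. So Lemma 4 gives $D_n(t\pm\theta_n)\asymp D_n(t)\asymp u_n(Ht)$. If $|s-t|\le\theta_n$, then $[s,s+\theta_n]\subset[t-\theta_n,t+2\theta_n]$, so $D_n(s)\lesssim D_n(t)$. Symmetry gives (a).

For (b), use
$$D_n(t)\ge D_{n+2}(t)+D_{n+2}(t+\theta_{n+2})\ge(1+c)D_{n+2}(t),$$
with $c>0$ structural. For (c), cut $J$ into intervals of length between $\theta_n$ and $2\theta_n$ and apply (a) to each. ∎

**Lemma 6.** *We have $r_n(t+j\alpha)\asymp r_n(t)$ for $0\le j\le q_n$, and $r_n\asymp1$ on $Z_n$.*

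*Proof.* By Lemma 5(a),
$$b\big(H(t),\,H(t+\theta_n),\,H(t+\theta_{n-1}),\,H(t+2\theta_{n-1})\big)\asymp r_n(t).$$
Applying (3.2) twice gives
$$r_n(t)\gtrsim r_n(t+j\alpha)\gtrsim r_n(t+q_n\alpha)=r_n(t+\delta_n)\asymp r_n(t).$$
If $\gamma=\pi(c)$ with $c$ critical, then (3.1) gives $r_n(\gamma)\asymp r_n(\gamma+\alpha)\le C_1r_n(\gamma)^{d_c}$. Since $d_c>1$, we get $r_n(\gamma)\gtrsim1$. The first assertion extends this bound to $Z_n$. ∎

## 4. The scaling ratio at every point

**Proposition 7.** *Let $f$ be a $C^2$ multicritical circle map. For all $n\ge1$ and $t\in\mathbb R$,*
$$r_n(t)\asymp\Big(1+\frac{\operatorname{dist}(t,Z_n)}{\theta_n}\Big)^{-2}\asymp w_n(t)^{-2},\qquad\text{where}\quad w_n(t)=1+a_{n+1}\operatorname{dist}_{\mathbb T}(q_nt,\,q_n\Gamma).$$
*The constants are structural for $n\ge n_0$, where $n_0$ depends only on structural constants and on $\eta,\omega$ from Lemma 1.*

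*Proof.* The sets $\Omega_n$ and $q_n^{-1}\mathbb Z$ are within Hausdorff distance $\theta_n$ of each other. Hence $\operatorname{dist}(t,Z_n)$ differs from $q_n^{-1}\operatorname{dist}_{\mathbb T}(q_nt,q_n\Gamma)$ by at most $\theta_n$. Since $(q_n\theta_n)^{-1}\asymp a_{n+1}$, the second comparison follows.

For any fixed $n$ the first comparison holds by continuity and periodicity, so let $n$ be large.

**Step 1: setup.** Let $t_-<t_+$ be consecutive points of $Z_n$, so that $t_+-t_-<2\theta_{n-1}$. Write
$$T=[x_-,x_+]=H[t_-,t_+],\qquad\phi=F_n,\qquad u=u_n,\qquad\ell=D_{n-1}(t_-).$$
By Lemma 5(a), $D_{n-1}\asymp\ell$ on $[t_-,t_+]$. Hence $r_n(t)\asymp u(Ht)/\ell$ there, and $|T|$, $|\phi T|$, $\max_Tu$ are all $\lesssim\ell$.

By the same lemma, the integral of $1/u$ over any interval $H[s,s+\theta_n]$ is $\asymp1$. Therefore
$$1+\frac{t'-t}{\theta_n}\asymp1+\int_{Ht}^{Ht'}\frac{dy}{u(y)}\qquad(t\le t'). \tag{4.1}$$

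By Lemmas 5(a) and 6, there is a structural $c>0$ such that $u(Ht)\ge2c\ell$ whenever $t$ is within $\theta_n$ of $t_-$ or $t_+$. Let $\varepsilon=\min_Tu$, attained at $z$.

If $\varepsilon\ge c\ell$, then $r_n\asymp1$ on $[t_-,t_+]$, and (4.1) gives $t_+-t_-\lesssim\theta_n$. The proposition holds on this interval.

Assume from now on that $\varepsilon<c\ell$. Then $t_-+\theta_n<\pi(z)<t_+-\theta_n$, and $D\phi(z)=1$. The intervals $H[t_-,t_-+\theta_n]$ and $H[t_+-\theta_n,t_+]$, and their images under $\phi$, have length $\asymp\ell$. Thus
$$|x_\pm-z|\asymp|\phi x_\pm-\phi z|\asymp\ell. \tag{4.2}$$

**Step 2: the displacement is quadratic.** Since $D\phi(z)=1$,
$$Q(y):=Q_\phi(z,y)=\operatorname{sign}(\delta_n)\,\frac{u(y)-\varepsilon}{(y-z)(\phi y-\phi z)}. \tag{4.3}$$
By (4.2), the values $Q(x_-)$ and $Q(x_+)$ have the same sign and have size $\asymp1/\ell$.

Apply Lemma 3 with $q=q_n$. By (3.2) and Lemmas 1 and 5(b),
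$$\sigma\le4\,\omega(C\lambda^n)\longrightarrow0. \tag{4.4}$$
This is the only use of the $C^2$ hypothesis. By (4.2), $R\lesssim1/\ell$. So Lemma 3(b) gives
$$Q(x_+)-C\sigma/\ell\ \le\ Q(y)\ \le\ Q(x_-)+C\sigma/\ell.$$
For large $n$ we conclude that $|Q|\asymp1/\ell$ on $T\setminus\{z\}$.

The two positive ratios
$$\frac{y-z}{\phi y-\phi z}=1-(y-z)Q(y),\qquad\frac{\phi y-\phi z}{y-z}=1+(\phi y-\phi z)Q(y)$$
are therefore bounded above. Hence $|\phi y-\phi z|\asymp|y-z|$, and (4.3) gives
$$u(y)\asymp\varepsilon+(y-z)^2/\ell\qquad(y\in T).$$

**Step 3: counting iterates.** Write $Ht=z+\ell s$, $x_\pm=z\pm\ell s_\pm$ and $\kappa=\sqrt{\varepsilon/\ell}$. Then $s_\pm\asymp1$ and $\kappa\lesssim1$, and Step 2 says
$$r_n(t)\asymp(\kappa+|s|)^2.$$
For $s\ge0$, formula (4.1) gives
$$1+\frac{t_+-t}{\theta_n}\asymp1+\Big(\frac1{\kappa+s}-\frac1{\kappa+s_+}\Big)\asymp\frac1{\kappa+s}.$$
Likewise $1+(t-t_-)/\theta_n\asymp1/(\kappa+|s|)$ for $s\le0$.

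Taking $s=0$ shows that $1+|\pi(z)-t_\pm|/\theta_n\asymp1/\kappa$. So for any $t$, the corresponding quantity for the endpoint on the other side of $\pi(z)$ is $\gtrsim1/\kappa\ge1/(\kappa+|s|)$. It follows that
$$1+\operatorname{dist}(t,Z_n)/\theta_n\asymp(\kappa+|s|)^{-1}\asymp r_n(t)^{-1/2}.\qquad∎$$

## 5. Proof of Theorem A

We mark the objects attached to $f$ and $g$ with these letters. Since $\pi_f=\pi_g\circ h$, we have $H_g=h\circ H_f$.

The functions $w_n^f,w_n^g$ are at least $1$ and differ by at most $\Delta_n$. By Proposition 7,
$$(1+\Delta_n)^{-2}\lesssim r_n^g/r_n^f\lesssim(1+\Delta_n)^2. \tag{5.1}$$
Say that an interval $J$ has *level* $n$ if $\theta_n\le|J|<\theta_{n-1}$. For such $J$ and any $t\in J$, Lemma 5 gives, for either map,
$$|HJ|\asymp\frac{D_{n-1}(t)}{\theta_n}\int_Jr_n,\qquad D_n(t)\lesssim|HJ|\lesssim D_{n-1}(t). \tag{5.2}$$

We use two standard properties of a quasisymmetric map $h$. Its inverse is quasisymmetric. Also, for every $c>0$ there is $c'>0$ such that, for intervals $I\subset I'$,
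$$|I|\ge c|I'|\ \Longrightarrow\ |hI|\ge c'|hI'|. \tag{5.3}$$

**(a), necessity.** Let $\gamma\in\Gamma_f$. By Lemma 6, $r_n^f(\gamma)\gtrsim1$. By (5.3), $r_n^g(\gamma)\gtrsim1$. Proposition 7 then shows that $a_{n+1}\operatorname{dist}_{\mathbb T}(q_n\gamma,q_n\Gamma_g)$ is bounded. Exchanging $f$ and $g$ gives $\sup\Delta_n<\infty$.

**(a), sufficiency.** Suppose $\sup\Delta_n<\infty$, so that $r_n^f\asymp r_n^g$ by (5.1). The functions $M_n=D_n^g/D_n^f$ then satisfy $M_n\asymp M_{n-1}$.

By compactness and periodicity, it suffices to bound (1.1) for small $s$. Let $I,I'$ be short adjacent intervals of equal length. Let $n,n'$ be the levels of $\pi_fI$ and $\pi_fI'$, and let $t$ be the common endpoint of these two images. By (5.2),
$$D_n^f(t)\lesssim|I|=|I'|\lesssim D^f_{n'-1}(t).$$
Lemma 5(b) therefore bounds $n'-n$ from above. By symmetry $|n-n'|$ is bounded. Now (5.2) gives
$$\frac{|hI|}{|I|}\asymp M_{n-1}(t)\asymp M_{n'-1}(t)\asymp\frac{|hI'|}{|I'|}.$$
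Hence $|hI|\asymp|hI'|$.

**(b)** For a standard map, $DF(x)/|x-c|^{d_c-1}$ has a positive limit at each critical point $c$. So on sufficiently short intervals, (3.1) holds with $C_1=2$, and (2.3) holds with a constant depending only on the exponents. Also $\omega\le1$ at small scales. For sufficiently short intervals, Lemma 2 therefore holds with $\|\nu\|$ bounded in terms of the list of exponents.

At level $n$, Sections 3 and 4 apply these estimates only to intervals whose lengths tend uniformly to $0$ as $n\to\infty$. So for all large $n$ their constants depend only on the list of exponents. For large $n$ we also have $\Delta_n\le1+\limsup_k\Delta_k$. The proof of sufficiency now gives (b).

**(c), sufficiency.** Let $\pi_fI$ have level $n$. From (5.1), (5.2) and $D_{n-1}=D_0r_1\cdots r_{n-1}$ we get
$$\Big|\log\frac{|hI|}{|I|}\Big|\le Cn+2\sum_{k\le n}\log(1+\Delta_k)\le C'n.$$
By Lemma 5(b), both $-\log|I|$ and $-\log|hI|$ are $\gtrsim n$ when $n$ is large. So these two quantities are comparable, which means that $h$ and $h^{-1}$ are Hölder.

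**(c), necessity.** Let
$$\Delta_k^+=a_{k+1}\max_{\gamma\in\Gamma_f}\operatorname{dist}_{\mathbb T}(q_k\gamma,q_k\Gamma_g),$$
with the maximum attained at $\gamma_k$. Choose inductively $t_k\in\gamma_k+q_k^{-1}\mathbb Z$ with $|t_{k+1}-t_k|\le1/q_{k+1}$. The limit $t$ satisfies $|t-t_k|\le4/q_{k+1}$, so $a_{k+1}\|q_kt-q_k\gamma_k\|\le4$ for all $k$.

Thus $w_k^f(t)\le5$ and $w_k^g(t)\ge(1+\Delta_k^+)/5$. By Proposition 7,
$$D_n^f(t)\ge C^{-n},\qquad D_n^g(t)\le C^n\prod_{k\le n}(1+\Delta_k^+)^{-2}.$$
If $h^{-1}$ is Hölder, these inequalities force $\sum_{k\le n}\log(1+\Delta_k^+)=O(n)$. If $h$ is Hölder, the same argument bounds the other half of the Hausdorff distance. ∎

## 6. Proof of Corollary C

For the conjugacy $h_\beta$ we have
$$\Delta_n=a_{n+1}\,d_H(q_n\Gamma_f+q_n\beta,\ q_n\Gamma_g).$$
With Theorem A(a), this gives (iii) and the equality $S+G_\alpha=S$.

For (i), fix $\gamma\in\Gamma_f$ and let $N$ be the number of critical points of $g$. The set $S$ is contained in the union over $K\in\mathbb N$ of the closed sets
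$$\bigcap_n\{\beta:\ \operatorname{dist}_{\mathbb T}(q_n(\gamma+\beta),\,q_n\Gamma_g)\le K/a_{n+1}\}.$$
Multiplication by $q_n$ preserves Lebesgue measure, so each of these sets has measure at most $\inf_n 2NK/a_{n+1}=0$. A closed null set is nowhere dense, and (i) follows.

It remains to show that $G_\alpha$ is uncountable. Let $\beta=\sum_{k\ge0}b_k\delta_k$ with $b_k\in\{0,1\}$. Since $q_n\delta_k\equiv q_k\delta_n\pmod1$,
$$\|q_n\beta\|\le\theta_n\sum_{k<n}q_k+q_n\sum_{k\ge n}\theta_k\le8q_n\theta_n\le\frac8{a_{n+1}}.$$
So $\beta\in G_\alpha$. Since $\theta_{k+4}<\theta_k/4$, distinct sequences $(b_k)$ supported on the multiples of $4$ give distinct real numbers. There are uncountably many of these, also modulo $1$. ∎

## 7. Proof of Theorem B

We create a second bottleneck in a return map, close to the one described in Section 4. The perturbation has bounded second derivative and small support, so it can be repeated infinitely often on disjoint sets. Modifying long saddle-node cascades is also the source of the counterexamples to $C^{1+\beta}$ rigidity in [dFdM, §5].

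### 7.1. An obstruction

Let $f$ have rotation number $\alpha$. A *$(K,m)$-obstruction* for $f$ consists of a level $n$ and points $t_0<t_1<t_2<t_3$ such that
$$t_2-t_1\ge\theta_n,\qquad\min(t_1-t_0,\ t_3-t_2)\ge m(t_2-t_1),\qquad t_3-t_0\le\theta_{n-1}, \tag{7.1}$$
$$|H[t_0,t_3]|<K\,|H[t_1,t_2]|,\qquad|H[t_0,t_3]|<\frac Km\,D_{n-1}(t_0). \tag{7.2}$$

**Lemma 8.** *Suppose $f$ has $(K,m)$-obstructions for a fixed $K$ and arbitrarily large $m$. Then no conjugacy $h$ from $f$ to a $C^2$ multicritical circle map $g$ is quasisymmetric.*

*Proof.* Suppose $h$ is quasisymmetric and put $H_g=h\circ H_f$. Applying (5.3) to $h$ and to $h^{-1}$, we get, as $m\to\infty$,
$$|H_g[t_0,t_3]|\lesssim|H_g[t_1,t_2]|,\qquad|H_g[t_0,t_3]|/D^g_{n-1}(t_0)\to0. \tag{7.3}$$
If $[t_0,t_3]$ contained a point $t\in Z_n^g$, Lemmas 5(a) and 6 would give $|H_g[t_0,t_3]|\gtrsim D_n^g(t)\asymp D_{n-1}^g(t_0)$. So for large $m$ it contains no such point.

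Put $L=m(t_2-t_1)$. Then $\operatorname{dist}(t_1,Z_n^g)\ge L$. The interval $W=[t_1,t_1+L/2]$ contains $[t_1,t_2]$ and lies in $[t_0,t_3]$. On $W$, the distance to $Z_n^g$ is within a factor $2$ of its value at $t_1$. By Proposition 7 and Lemma 5(a), $D_n^g\asymp D_n^g(t_1)$ on $W$. Lemma 5(c) now gives $|H_gW|\asymp m\,|H_g[t_1,t_2]|$, contradicting (7.3). ∎

### 7.2. A family with uniform bounds

Let $F_*(x)=x-\frac1{2\pi}\sin2\pi x$. Let $\mathcal F$ be the set of maps $F=F_*+\xi$, where $\xi$ is $C^\infty$, $1$-periodic, constant on $[-\frac14,\frac14]$, and satisfies $\int_0^1|\xi''|<\frac12$.

We have $|\xi'|<\frac12$, and $DF_*\ge1$ on $[\frac14,\frac34]$. Hence
$$\tfrac12DF_*\le DF\le\tfrac32DF_*\le3.$$
So each $F\in\mathcal F$ lifts a smooth circle homeomorphism with one cubic critical point, at $0$. We write $\operatorname{rot}F$ for its translation number. When this is irrational we normalize $H(0)=0$.

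*The structural constants are absolute on $\mathcal F$.* Indeed, (2.3) and (3.1) hold uniformly because $DF\asymp DF_*$. For Lemma 2 there are three cases.

- If $T\subset[-\frac14,\frac14]$ modulo $1$, the cross-ratio distortion is that of $F_*$.
- If $T\subset[\frac18,\frac78]$ modulo $1$, its logarithm is at most $2\int_T|D^2F/DF|\lesssim\int_T(1+|\xi''|)$.
- Otherwise $|T|\ge\frac18$, and the bound coming from (2.3) suffices.

Moreover, $Q_{F+\tau}=Q_F$ for every constant $\tau$. So the threshold $n_0$ of Proposition 7 and the bound (4.4) are the same for all translates $F+\tau$ of a given $F$.

### 7.3. The perturbation

**Lemma 9.** *There is an absolute constant $K$ with the following property. Let $F\in\mathcal F$ have $\operatorname{rot}F=\alpha$ of unbounded type, and let $O\subset(\frac14,\frac34)$ be open with measure greater than $\frac14$. For every sufficiently large $m$ there are a constant $\tau$ and a smooth periodic function $\zeta$ such that:*

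1. *$|\tau|\le1/m$ and $|\zeta''|\le K$;*
2. *$\operatorname{supp}\zeta\subset O+\mathbb Z$, and $\operatorname{supp}\zeta$ has measure at most $K/m$ per period;*
3. *$F+\tau-\zeta$ belongs to $\mathcal F$, has translation number $\alpha$, and has a $(K,m)$-obstruction.*

*Proof.* All implicit constants in this proof are absolute. Fix $m\ge5$, and take $n$ very large (depending on $F,O,m$) with $a_{n+1}\ge5m^2$.

We assume $\delta_n>0$. If $\delta_n<0$, use the mirror image of the construction. This is allowed because $\mathcal F$ is invariant under conjugation by $x\mapsto-x$, and by Lemma 5(a) the notion of obstruction is symmetric up to an absolute factor in $K$.

**Step 1: shorten the cascade.** Put
$$q=q_n,\qquad A=4m^2,\qquad\alpha'=[0;a_1,\dots,a_n,A,1,1,\dots].$$
Then $p_n/q_n<\alpha<\alpha'<p_n/q_n+q_n^{-2}$. The function $\tau\mapsto\operatorname{rot}(F+\tau)$ is continuous and nondecreasing. Because $\alpha$ is irrational, it exceeds $\alpha$ for every $\tau>0$. So for large $n$ there is $\tau\in(0,1/m)$ such that $E=F+\tau$ has translation number $\alpha'$. We write $H',\theta'_k,Z'_n$ for the objects attached to $E$.

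Let $T=H'[0,\theta'_{n-1}]=[0,x^*]$, so that $E_{n-1}(x^*)=0$. Put $T_j=E^jT$. The intervals $T_0,\dots,T_{q-1}$ have disjoint interiors modulo $1$, and $0,\theta'_{n-1}$ are consecutive points of $Z'_n$. By Lemma 5(a), $|T_q|\asymp|T|$.

Let $x_i=E_n^i(0)=H'(i\theta'_n)$, so that $x_A<x^*<x_{A+1}$. Proposition 7 and Lemmas 5(a) and 6 give
$$|E^j[x_i,x_{i+1}]|\asymp\frac{|T_j|}{(1+i)^2}\qquad(0\le i\le A/2,\ \ 0\le j\le q). \tag{7.4}$$

Put $V_j=E^j[x_m,x_{4m}]$. The two components of $T_q\setminus V_q$ contain the images under $E^q$ of $H'[0,\theta_n']$ and $H'[\theta'_{n-1}-\theta'_n,\theta'_{n-1}]$. By Lemmas 5(a) and 6 these have length $\asymp|T|$. So Lemma 3(a), which applies by (4.4), gives
$$DE^{q-j}\gtrsim|T|/|T_j|\quad\text{on }V_j\qquad(0\le j\le q). \tag{7.5}$$

**Step 2: place the bumps.** Let $\mathcal J=\{0\le j<q:\ T_j\subset O+\mathbb Z\}$. The intervals $H'[j\alpha',j\alpha'+2\theta'_{n-1}]$, for $0\le j<q$, cover the circle. The $j$-th one contains $T_j$ and has length $\asymp|T_j|\lesssim\lambda^n$. For large $n$, those that meet a fixed compact subset of $O$ of measure at least $\frac14$ lie in $O$ modulo $1$. Hence
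$$\sum_{j\in\mathcal J}|T_j|\gtrsim1. \tag{7.6}$$

By (7.4), the images under $E^j$ of $[x_m,x_{2m}]$, $[x_{2m},x_{3m}]$ and $[x_{3m},x_{4m}]$ all have length $\asymp|T_j|/m$. So there is a smooth periodic function $\chi\ge0$, supported in $\bigcup_{j\in\mathcal J}\operatorname{int}V_j+\mathbb Z$, with
$$|\chi''|\lesssim1,\qquad \chi=(|T_j|/m)^2\ \text{ on }E^j[x_{2m},x_{3m}]\quad(j\in\mathcal J).$$
Its support has measure $\lesssim1/m$ per period.

Consider $G_s=E-s\chi$ for $0\le s\le s_*$, where $s_*$ is an absolute constant chosen in the next step. Since $\int_0^1|s\chi''|\lesssim s_*/m$, all these maps lie in $\mathcal F$ once $m$ is large.

**Step 3: restore the rotation number.** We claim that $\operatorname{rot}G_{s_*}\le p_n/q_n$ if $s_*$ is a large enough absolute constant.

Let $y_j=G_{s_*}^j(x_{3m})$ and $v_j=E^{-j}y_j$. Since $G_{s_*}\le E$, the sequence $v_j$ is nonincreasing, with $v_0=x_{3m}$. If $v_q\le x_{3m-1}$, then
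$$y_q-p_n=E_n(v_q)\le x_{3m}=y_0,$$
which proves the claim.

Otherwise $v_0,\dots,v_q\in[x_{3m-1},x_{3m}]$. Then $y_{j+1}\le Ey_j$, and both points lie in $V_{j+1}$. For $j\in\mathcal J$ they differ by exactly $s_*|T_j|^2/m^2$. Using (7.4), (7.5), (7.6) and $|T_{j+1}|\le3|T_j|$, we get
$$\begin{aligned}\frac{|T|}{m^2}\ \gtrsim\ E^qv_0-E^qv_q&=\sum_{j<q}\Big(E^{q-j-1}(Ey_j)-E^{q-j-1}(y_{j+1})\Big)\\&\gtrsim\sum_{j\in\mathcal J}\frac{|T|}{|T_{j+1}|}\cdot\frac{s_*|T_j|^2}{m^2}\ \gtrsim\ s_*\frac{|T|}{m^2}.\end{aligned}$$
This is impossible for large $s_*$, and the claim follows.

Since $\operatorname{rot}G_0=\alpha'>\alpha>p_n/q_n$, there is $s\in(0,s_*)$ with $\operatorname{rot}G_s=\alpha$. Put $\zeta=s\chi$ and $G=E-\zeta$. From now on $\pi,H,D_k$ belong to $G$.

**Step 4: find the obstruction.** If $x\in T\setminus\operatorname{int}V_0$, then the points $E^jx$, for $0\le j<q$, avoid $\operatorname{supp}\zeta$. So $G^jx=E^jx$ for $0\le j\le q$. This has two consequences.

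- We have $G^{q_{n-1}}(x^*)-p_{n-1}=0$. Hence $\pi(x^*)=\theta_{n-1}$ and $|T|=D_{n-1}(0)$.
- We have $\pi(x_{i+1})-\pi(x_i)=\theta_n$ for $0\le i<m$ and for $4m\le i\le A$.

Let $t_0,t_1,t_2,t_3$ be the images under $\pi$ of $x_m,\ x_{4m},\ x_{5m},\ x_{m^2+5m}$. They lie in $[0,\theta_{n-1}]$, and
$$t_0=m\theta_n,\qquad t_2-t_1=m\theta_n,\qquad t_3-t_2=m^2\theta_n.$$
Also
$$t_1+(A+1-4m)\theta_n=\pi(x_{A+1})>\theta_{n-1}>5m^2\theta_n,$$
so $t_1-t_0>m^2\theta_n$. This proves (7.1).

Since $m^2+5m\le A/2$, estimate (7.4) with $j=0$ gives
$$|H[t_1,t_2]|=x_{5m}-x_{4m}\asymp\frac{|T|}m,\qquad|H[t_0,t_3]|=x_{m^2+5m}-x_m\asymp\frac{|T|}m.$$
Finally, $D_{n-1}(t_0)\asymp D_{n-1}(0)=|T|$ by Lemma 5(a) for $G\in\mathcal F$. This proves (7.2) with an absolute $K$. ∎

### 7.4. Passing to the limit

First we note that obstructions are stable. Consider lifts that are conjugate to the translation by $\alpha$, normalized by $H(0)=0$. The values $H(j\alpha+k)=F^j(0)+k$ depend continuously on $F$ in the uniform topology. The points $j\alpha+k$ are dense, and each $H$ is continuous and monotone. Hence $H(t)$ depends continuously on $F$ for every $t$. Condition (7.1) involves only $\alpha$, and the inequalities (7.2) are strict. So having a $(K,m)$-obstruction is an open condition among these lifts.

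Start with a translate $F^{(0)}$ of $F_*$ with translation number $\alpha$. Define
$$F^{(k)}=F^{(k-1)}+\tau_k-\zeta_k$$
by Lemma 9, with $m=m_k$ and
$$O=\big(\tfrac14,\tfrac34\big)\setminus\bigcup_{i<k}\operatorname{supp}\zeta_i.$$
We require $K/m_k\le2^{-k-3}$, so that $O$ always has measure at least $\frac38$.

Properties 1 and 2 of Lemma 9 give $\|\tau_k-\zeta_k\|_{C^1}\lesssim1/m_k$. Thus $F^{(k)}$ converges in $C^1$ to a map $F=F_*+\xi$ with translation number $\alpha$. Here $\xi$ is constant on $[-\frac14,\frac14]$ and $|\xi'|\le\frac12$.

The supports of the $\zeta_k$ are pairwise disjoint, so every partial sum of $\sum\zeta_k''$ is bounded by $K$. Hence $\xi'$ is $K$-Lipschitz. So $F$ lifts a $C^{1,1}$ critical circle map $f$ with a single cubic critical point, near which it is real-analytic.

Finally, let the $m_k$ grow so fast that, for every $k$, the limit $F$ stays in the uniform neighbourhood of $F^{(k)}$ where its $(K,m_k)$-obstruction persists. Then $f$ has a $(K,m_k)$-obstruction for every $k$, and Lemma 8 completes the proof. ∎

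**Remark.** The hypothesis on $\alpha$ in Theorem B is necessary. For bounded type, Lemma 5(a) gives $r_n\asymp1$ for every $C^{1,1}$ multicritical circle map. The sufficiency argument of Section 5 then shows that all conjugacies between such maps are quasisymmetric, in agreement with the Herman–Świątek theorem.

## References

[A] L. Ahlfors, *Lectures on Quasiconformal Mappings*, Van Nostrand, 1966.

[CvS] T. Clark and S. van Strien, *Quasisymmetric rigidity in one-dimensional dynamics*, arXiv:1805.09284.

[EdF] G. Estevez and E. de Faria, *Real bounds and quasisymmetric rigidity of multicritical circle maps*, Trans. Amer. Math. Soc. 370 (2018), 5583–5616; arXiv:1511.09056.

[EdFG] G. Estevez, E. de Faria and P. Guarino, *Beau bounds for multicritical circle maps*, Indag. Math. 29 (2018); arXiv:1611.00722.

[dFG] E. de Faria and P. Guarino, *Quasisymmetric orbit-flexibility of multicritical circle maps*, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1911.04375.

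[dFdM] E. de Faria and W. de Melo, *Rigidity of critical circle mappings I*, J. Eur. Math. Soc. 1 (1999), 339–392.

[H] M. Herman, *Conjugaison quasi symétrique des homéomorphismes analytiques du cercle à des rotations*, manuscript, 1987.

[dMvS] W. de Melo and S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[S1] G. Świątek, *Rational rotation numbers for maps of the circle*, Comm. Math. Phys. 119 (1988), 109–128.

[S2] G. Świątek, *On critical circle homeomorphisms*, Bol. Soc. Brasil. Mat. 29 (1998), 329–351.

[Y] J.-C. Yoccoz, *Il n'y a pas de contre-exemple de Denjoy analytique*, C. R. Acad. Sci. Paris 298 (1984), 141–144.
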